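\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{teo}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\title{Interior regularity of the stress\\ in plane no-tension bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the equilibrium stress of a simply connected plane no-tension body under a safe load belongs to $H^1_{\loc}$, and that it is locally bounded if the material is isotropic. This is the counterpart for masonry-like materials of the theorem of Seregin and Bensoussan--Frehse in perfect plasticity. Without body forces, and for arbitrary boundary conditions, the same conclusions hold away from the straight unloaded chords that cross the body; on such chords the stress may be no better than $L^2$. Through the Airy function, the problem becomes a fourth order variational problem with a convexity constraint. We first prove $H^3$ and $C^{1,1}$ regularity for problems of this kind in every dimension, by averaging the minimizer over balls whose radius depends on the minimizer itself. We then return to the mechanical problem.\par
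\textbf{Keywords:} no-tension materials, convexity constraint, regularity.\par
\textbf{AMS Subject Classification (MSC2020):} 49N60, 35J86, 74G40.
\end{abstract}

\section{Introduction}

A masonry wall carries compression elastically and cracks under the slightest tension. In the \emph{no-tension} idealization \cite{delpiero,heyman}, the stress is required to be negative semidefinite, and the equilibrium stress minimizes the complementary energy among all such fields that balance the loads. With the opposite sign, the same model describes a flat membrane that wrinkles instead of sustaining compression, see \cite{steigmann}.

The existence theory is due to Giaquinta and Giusti \cite{gg} and to Anzellotti \cite{anzellotti}. It rests on a \emph{safe load condition}, which asks that the loads can be balanced by some uniformly compressive field. The resulting stress is unique and belongs to $L^2$, whereas the strain is only a measure. One is then led to ask whether the stress has derivatives and whether it can become unbounded inside the body, as it does at the tip of a crack in linear elasticity.

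In perfect plasticity the corresponding question has a classical answer: for the von Mises criterion the stress belongs to $H^1_{\loc}$, as proved by Seregin (see \cite{fs}) and by Bensoussan and Frehse \cite{bf}. Babadjian and Mora \cite{bm} treated pressure dependent criteria with a bounded, smooth and positively curved set of admissible stresses. In these proofs a cut-off function produces products of the anelastic strain with the stress, or with its deviator, and the yield condition bounds the second factor. For a no-tension material the admissible set is an unbounded cone and no such bound is available. To the best of our knowledge, both the $H^1_{\loc}$ regularity and the local boundedness of the stress have remained open, also in the plane.

We answer both questions for plane bodies, see Theorem \ref{t:safe}. The difficulty is not merely technical, since a purely local estimate is false: a rough uniaxial load travels unchanged along straight lines, see Example \ref{e:uniaxial}. In Theorem \ref{t:chords} we show that, in the absence of body forces, such lines are \emph{the only obstruction}.

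In terms of the Airy function, the sign condition on the stress is a convexity constraint. For first order functionals under this constraint, $C^1$ regularity was proved by Carlier and Lachand-Robert \cite{clr} and interior $C^{1,1}$ regularity by Caffarelli and Lions, see \cite{mrz}. These results are obtained by cutting the graph with a hyperplane, a variation that has infinite energy in our problem. The results of Frehse \cite{frehse} on the biharmonic obstacle problem concern a constraint on the function and not on its Hessian, and do not apply either.

Our starting point is that averaging preserves convexity; the use of a smoothing operator that preserves the constraint goes back to Brezis and Stampacchia \cite{bs}. To localize the averaging we let its radius vary from point to point, as in \cite{burenkov}. A generic radius destroys convexity. We choose a radius built from the minimizer, modeled on the weight in Pogorelov's estimate for the Monge--Amp\`ere equation \cite{gutierrez}. With this choice the variation is admissible and the cubic terms that it generates in the energy have the right sign. Convex functions of this variation are admissible as well, and De Giorgi's iteration then gives the boundedness.

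In Section \ref{s:abstract} we state the results on the constrained problem, in any dimension. In Section \ref{s:model} we recall the mechanical model, and in Section \ref{s:stress} we state the regularity theorems for the stress, together with two examples. The proofs are collected in Sections \ref{s:proof1} and \ref{s:proof2}, and Section \ref{s:concl} lists what remains open. Inequalities between symmetric matrices are meant in the sense of quadratic forms, $A:B=\tr(AB)$, and $H^2_c(O)$ is the space of $H^2$ functions with compact support in $O$.

\section{The fourth order problem with a convexity constraint}\label{s:abstract}

Let $O\subset\R^n$ be open, $n\ge2$. Let $\CC$ be a constant, self-adjoint, positive definite linear map on the symmetric $n\times n$ matrices, and put $W(A):=\CC A:A$. We call $\CC$ \emph{isotropic} if $\CC A=c_1A+c_2(\tr A)I$. In this case $c_1>0$ and $c_1+nc_2>0$, so that $c_1+c_2>0$. Finally, let $F$ be a field of symmetric matrices of class $C^2(O)$.

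\begin{definition}\label{d:min}
Let $\varphi\in H^2_{\loc}(O)$ be such that $A:=D^2\varphi-F\ge0$ a.e. We say that $\varphi$ is a \textbf{local minimizer} if
\[
\int_{\supp\psi}W(A)\,dx\le\int_{\supp\psi}W(A+D^2\psi)\,dx
\]
for every $\psi\in H^2_c(O)$ such that $A+D^2\psi\ge0$ a.e.
\end{definition}

For $F=0$ the constraint says that $\varphi$ is locally convex. If $D^2\psi\ge-NA$ for some $N>0$, then $t\psi$ is an admissible variation for $0<t\le1/N$. Hence a local minimizer satisfies
\begin{equation}\label{VI}
\int_O\CC A:D^2\psi\,dx\ge0\qquad\text{whenever }\psi\in H^2_c(O)\text{ and }D^2\psi\ge-NA\text{ for some }N>0.
\end{equation}
It may happen that $\psi=0$ is the only such function. The next notion singles out the points near which there are enough variations.

\begin{definition}\label{d:cap}
A \textbf{cap} is a pair $(U,w)$, where $U\Subset O$ is open and $w\in H^2(U)\cap W^{1,\infty}(U)\cap C(\overline U)$ satisfies $w<0$ on $\partial U$ and
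\begin{equation}\label{cap}
D^2w=G-aA\quad\text{a.e.\ in }U,\qquad\text{with }G,a\in L^\infty(U),\quad a\ge0,\quad G\ge\varepsilon I
\end{equation}
for some $\varepsilon>0$. A point $x_0$ is \textbf{regular} if there is a cap with $x_0\in U$ and $w(x_0)>0$. We denote by $\mathcal R$ the open set of regular points.
\end{definition}

The model case is $F=0$ and $w=\ell-\varphi+\varepsilon|x-x_0|^2$ with $\ell$ affine. It shows that every point is regular when $F=0$ and $\varphi$ is strictly convex. The core of the paper is the following statement, proved in Section \ref{s:proof1}.

\begin{teo}\label{t:abstract}
Let $\varphi$ be a local minimizer. Then $\varphi\in H^3_{\loc}(\mathcal R)$. If $\CC$ is isotropic, then also $\varphi\in C^{1,1}_{\loc}(\mathcal R)$.
\end{teo}

In the plane, the additional derivative implies that the constraint is inactive on an open set and active almost everywhere else.

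\begin{prop}\label{p:open}
Let $n=2$ and let $\varphi$ be a local minimizer. There is an open set $E\subset\mathcal R$ in which $A$ is continuous, positive definite and solves $\dv\dv(\CC A)=0$, and such that $\det A=0$ a.e.\ in $\mathcal R\setminus E$.
\end{prop}

\section{The energy of a no-tension body}\label{s:model}

\subsection{The complementary energy and the safe load condition}

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, subject to a body force $b\in C^2(\R^2;\R^2)$, such as the weight, and to a boundary traction $p\in L^2(\partial\Omega;\R^2)$. It is convenient to count compression as positive, so we denote by $S$ the opposite of the Cauchy stress. A symmetric field $S\in L^2(\Omega)$ is \emph{admissible} if $S\ge0$ a.e.\ and
\begin{equation}\label{equil}
-\int_\Omega S:\nabla v\,dx=\int_\Omega b\cdot v\,dx+\int_{\partial\Omega}p\cdot v\,ds\qquad\forall v\in H^1(\Omega;\R^2).
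\end{equation}
The admissible fields form a closed convex subset of $L^2(\Omega)$. If it is not empty, it contains a unique minimizer of the complementary energy
\[
\mathcal E(S):=\frac12\int_\Omega\mathcal K S:S\,dx,
\]
where the compliance tensor $\mathcal K$ is constant, self-adjoint and positive definite. This minimizer is the \emph{equilibrium stress}; see \cite{anzellotti,delpiero,gg} for the relation with the formulation in terms of displacements. The load is called \emph{safe} if
\begin{equation}\label{safe}
\text{there are }\varepsilon_0>0\text{ and an admissible field }\overline S\in L^\infty_{\loc}(\Omega)\text{ such that }\overline S\ge\varepsilon_0I.
\end{equation}

\subsection{The Airy function}\label{s:airy}

For a symmetric $2\times2$ matrix let $\cof S:=(\tr S)I-S$. This map exchanges the two eigenvalues, and is an isometric involution. On a simply connected domain, a symmetric field $T\in L^2_{\loc}$ is divergence free if and only if $\cof T=D^2\varphi$ for some $\varphi\in H^2_{\loc}$. The \emph{Airy function} $\varphi$ is unique up to affine functions.

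By \eqref{equil} we have $\dv S=b$. The diagonal field $S_0$ with entries $\int_0^{x_1}b_1(s,x_2)\,ds$ and $\int_0^{x_2}b_2(x_1,s)\,ds$ is of class $C^2$ and solves the same equation. Hence, on every simply connected open set $O\subset\Omega$,
\[
A:=\cof S=D^2\varphi-F,\qquad F:=-\cof S_0,
\]
where $\varphi$ is an Airy function of $S-S_0$. Adding $\cof D^2\psi$ with $\psi\in H^2_c(O)$ does not affect \eqref{equil}. Therefore, if $S$ is the equilibrium stress, $\varphi$ is a local minimizer for $\CC:=\cof\circ\,\mathcal K\circ\cof$. Note that $\CC=\mathcal K$ if $\mathcal K$ is isotropic.

\section{Regularity of the stress}\label{s:stress}

\subsection{Safe loads}

Our main result reads as follows. Its proof is given in Section \ref{s:proof2}.

\begin{teo}\label{t:safe}
Let $\Omega\subset\R^2$ be a bounded simply connected Lipschitz domain, and assume either that $\partial\Omega$ is of class $C^2$ or that $b=0$. If the load is safe, the equilibrium stress $S$ has the following properties.
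\begin{itemize}
\item[(i)] $S\in H^1_{\loc}(\Omega)$.
\item[(ii)] If $\mathcal K$ is isotropic, then $S\in L^\infty_{\loc}(\Omega)$.
\item[(iii)] There is an open set $E\subset\Omega$ in which $S$ is continuous, positive definite and satisfies the compatibility equation $\dv\dv\cof(\mathcal KS)=0$ of linear elasticity, while $\det S=0$ a.e.\ in $\Omega\setminus E$.
\end{itemize}
\end{teo}

Condition \eqref{safe} cannot be dropped.

\begin{example}\label{e:uniaxial}
Let $\Omega=(0,1)^2$, $b=0$ and $S=s(x_1)\,e_2\otimes e_2$, where $s\ge0$ is any function in $L^2(0,1)$. Let $p$ be the corresponding traction. If $\widetilde S$ is admissible for this load, the choice $v=(x_1,0)$ in \eqref{equil} gives $\int_\Omega\widetilde S_{11}\,dx=0$. Since $\widetilde S\ge0$, we get $\widetilde S_{11}=\widetilde S_{12}=0$, and then $\widetilde S=S$ by \eqref{equil}. Thus $S$ is the equilibrium stress, and it need not belong to $L^q_{\loc}$ for any $q>2$.\hfill$\square$
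\end{example}

\subsection{Arbitrary boundary conditions}

Let now $\Omega\subset\R^2$ be any bounded open set and let $S\in L^2_{\loc}(\Omega)$ satisfy $S\ge0$ and $\dv S=0$. We say that $S$ is \emph{locally minimizing} if its Airy functions on simply connected subdomains are local minimizers in the sense of Definition \ref{d:min}, with $F=0$ and $\CC$ as in Section \ref{s:airy}. This is the case for the minimizers of the complementary energy under traction, displacement or mixed boundary conditions.

\begin{definition}
An \textbf{unloaded chord} is an open segment contained in $\Omega$, with both endpoints on $\partial\Omega$, along which the local Airy functions of $S$ are affine.
\end{definition}

No normal force is transmitted across such a segment. In Example \ref{e:uniaxial} all the vertical chords are unloaded.

\begin{teo}\label{t:chords}
Let $S$ be locally minimizing, and assume that $x_0\in\Omega$ lies on no unloaded chord. Then $S$ is of class $H^1$ in a neighborhood of $x_0$. If $\mathcal K$ is isotropic, $S$ is also bounded in a neighborhood of $x_0$.
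\end{teo}

Even then the stress need not be of class $C^1$, as shown by the classical radial solution of tension field theory, see e.g.\ \cite{davidovitch}.

\begin{example}
Let $\mathcal K$ be isotropic and $\Omega=\{1/2<r<2\}$, where $r=|x|$. Let $\varphi=\varphi(r)$ satisfy $\varphi'=1$ for $r\le1$ and $\varphi'=(r+1/r)/2$ for $r\ge1$. Then $S=\cof D^2\varphi\ge0$ has no unloaded chord, and $\tr S=\Delta\varphi=\max\{1/r,1\}$ is not $C^1$. To see that $S$ is locally minimizing, let $\psi\in H^2_c(\Omega)$ satisfy $D^2(\varphi+\psi)\ge0$, and let $\overline\psi(r)$ be its mean over circles. Then $\overline\psi''\ge0$ for $r<1$, and two integrations by parts give
\[
\int_\Omega\Delta\varphi\,\Delta\psi\,dx=2\pi\int_{1/2}^1\frac{\overline\psi'(r)}{r}\,dr=-2\pi\int_{1/2}^1\overline\psi''(r)\log r\,dr\ge0 .
\]
Minimality follows from the convexity of the energy.\hfill$\square$
\end{example}

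\section{Proofs of the results on the constrained problem}\label{s:proof1}

Let $\varphi$ be a local minimizer and let $(U,w)$ be a cap. Adding $t|x|^2/2$ to $\varphi$ and $tI$ to $F$ does not change $A$, so we may assume that $F\ge0$ near $\overline U$. Then $\varphi$ is locally convex there, and $\nabla\varphi\in L^\infty(U)$. We set
\[
d:=\max\{w,0\}\ \text{ in }U,\qquad d:=0\ \text{ in }\R^n\setminus U,\qquad\zeta:=d^{\,n}.
\]
The function $d$ is Lipschitz continuous with compact support in $U$. By \eqref{cap}, both $d^2$ and $\zeta$ belong to $H^2_c(U)$ and
\begin{equation}\label{hess}
D^2(d^2)\ge2\varepsilon d\,I-2ad\,A,\qquad D^2\zeta=G'-a'A,\quad\text{with }0\le G'\le KI,\ \ 0\le a'\le K
\end{equation}
for some $K>0$. In particular $D^2\zeta\le KI$ in $\R^n$, so that
\begin{equation}\label{semi}
\big(\nabla\zeta(z)-\nabla\zeta(x)\big)\cdot(z-x)\le K|z-x|^2
\end{equation}
whenever $\zeta$ is differentiable at $x$ and at $z$.

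We fix a smooth radial probability density $\rho$, supported in the unit ball $B_1$ and positive on $\overline B_{1/2}$. For $h>0$ such that $h\|\nabla\zeta\|_\infty\le1/2$, and for $|y|\le1$, let
\[
r(x):=h\zeta(x),\qquad T_y(x):=x+r(x)y .
\]
The map $T_y$ is a bi-Lipschitz homeomorphism of $\R^n$ which fixes every point outside $\{d>0\}$. Hence it maps $\{d>0\}$ and $U$ onto themselves. Its Jacobian determinant is $1+y\cdot\nabla r\in[1/2,3/2]$. The variation that we use is
\[
\psi_h(x):=\int\big[\varphi(T_y(x))-\varphi(x)\big]\rho(y)\,dy .
\]
In this section $C$ denotes positive constants that may depend on $\varphi$, $F$, $\CC$ and on the cap, but not on $h$.

\begin{lemma}\label{l:adm}
There is $\Lambda\ge1$, independent of $h$, such that $V_h:=h^{-2}\psi_h+\Lambda d^2$ is Lipschitz continuous, belongs to $H^2_c(U)$, and satisfies $D^2V_h\ge-N_hA$ for some $N_h>0$.
\end{lemma}

\begin{proof}
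We have $\nabla(\varphi\circ T_y)=DT_y^\top\,(\nabla\varphi\circ T_y)$ with $DT_y=I+y\otimes\nabla r$, and both factors are bounded in $H^1\cap L^\infty$, uniformly in $y$. Thus $\psi_h$ is Lipschitz continuous, it belongs to $H^2_c(U)$, and
\begin{equation}\label{D2psi}
D^2\psi_h=M[A]+M[F]+h\beta\,D^2\zeta,
\end{equation}
where
\[
M[B]:=\int\big[DT_y^\top(B\circ T_y)DT_y-B\big]\rho(y)\,dy,\qquad\beta:=\int y\cdot(\nabla\varphi\circ T_y)\,\rho(y)\,dy .
\]
Let $\delta_yB:=B\circ T_y-B$. Since $\int y\rho(y)\,dy=0$, we may write
\begin{equation}\label{M}
M[B]=\int\Big[\delta_yB+\nabla r\otimes(\delta_yB)y+(\delta_yB)y\otimes\nabla r+\big((B\circ T_y)y\cdot y\big)\nabla r\otimes\nabla r\Big]\rho(y)\,dy .
\end{equation}
For the same reason, a.e.\ in $U$,
\[
\beta=r\int\!\!\int_0^1(D^2\varphi\circ T_{sy})\,y\cdot y\;ds\,\rho(y)\,dy .
\]
The two expressions of $\beta$ and a change of variables give
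\begin{equation}\label{beta}
0\le\beta\le\|\nabla\varphi\|_{L^\infty(U)},\qquad\|\beta\|_{L^2(U)}\le Ch .
\end{equation}
As $F$ is of class $C^2$ and $\rho$ is even, \eqref{M} yields
\begin{equation}\label{MF}
|M[F]|\le C\big(r^2+|\nabla r|^2\big)\le Ch^2d .
\end{equation}
Finally $M[A]\ge-A$, because $A\ge0$. From \eqref{hess}, \eqref{D2psi}, \eqref{beta} and \eqref{MF} we obtain
\[
D^2V_h\ge-N_hA+(2\varepsilon\Lambda-C)\,d\,I,
\]
and it suffices to take $\Lambda$ large.
\end{proof}

\begin{lemma}\label{l:H1}
We have $A\in H^1_{\loc}(\{d>0\})$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{claim}
\mathcal D_h:=\int\!\!\int_U|\delta_yA|^2\,dx\,\rho(y)\,dy\le Ch^2 .
\end{equation}
By Lemma \ref{l:adm} we may use $h^2V_h$ in \eqref{VI}. The term $\Lambda h^2d^2$ and, by \eqref{MF}, the term $M[F]$ contribute at most $Ch^2$. Moreover, by \eqref{hess} and \eqref{beta},
\[
\int_Uh\beta\;\CC A:D^2\zeta\,dx=\int_Uh\beta\,\big[\CC A:G'-a'W(A)\big]dx\le\int_Uh\beta\;\CC A:G'\,dx\le Ch^2 .
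\]
Therefore $\int_U\CC A:M[A]\,dx\ge-Ch^2$. We insert \eqref{M} and use the identity $2\,\CC A:\delta_yA=W(A\circ T_y)-W(A)-W(\delta_yA)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{step}
\int\!\!\int_UW(\delta_yA)\,dx\,\rho\,dy\le\int\!\!\int_U\big[W(A\circ T_y)-W(A)\big]dx\,\rho\,dy+Ch\,\mathcal D_h^{1/2}+Ch^2 .
\end{equation}
With the change of variables $z=T_y(x)$ we get
\[
\int_U\big[W(A\circ T_y)-W(A)\big]dx=\int_UW(A(z))\Big[\frac1{1+h\,y\cdot\nabla\zeta(x)}-1\Big]dz,\qquad x=T_y^{-1}(z).
\]
For a.e.\ $z$ the function $\zeta$ is differentiable at both $z$ and $x$. Since $z-x=r(x)y$, from \eqref{semi} we infer that $y\cdot\nabla\zeta(z)\le y\cdot\nabla\zeta(x)+Kr(x)$; this is trivially true if $r(x)=0$. As $(1+s)^{-1}-1\le-s+2s^2$ for $|s|\le1/2$, it follows that
\[
\frac1{1+h\,y\cdot\nabla\zeta(x)}-1\le-h\,y\cdot\nabla\zeta(z)+Ch^2 .
\]
The first term on the right is odd in $y$, and $W\ge0$. Hence the double integral on the right of \eqref{step} is at most $Ch^2$. Since $W$ is positive definite, we obtain $\mathcal D_h\le Ch\,\mathcal D_h^{1/2}+Ch^2$, which is \eqref{claim}.

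Let $Q\Subset\{d>0\}$ be open and let $t:=\frac h2\inf_Q\zeta$. With the substitution $z=h\zeta(x)y$ in \eqref{claim} we find
\[
\int_Q\int_{|z|<t}|A(x+z)-A(x)|^2\,dz\,dx\le C_Q\,t^{n+2}.
\]
If $\rho_t:=t^{-n}\rho(\cdot/t)$, then $|\nabla(A*\rho_t)(x)|^2\le Ct^{-n-2}\int_{|z|<t}|A(x+z)-A(x)|^2dz$. So $A*\rho_t$ is bounded in $H^1(Q)$ as $t\to0$, and $A\in H^1(Q)$.
\end{proof}

For small $\eta>0$ also $(U,w+\eta)$ is a cap. By Lemma \ref{l:H1} applied to it, $u:=\Delta\varphi\ge0$ is of class $H^1$ in a neighborhood of $\supp d$. We can now pass to the limit in nonlinear variations.

\begin{lemma}\label{l:level}
Let $\CC$ be isotropic. There are $\kappa>0$ and a bounded vector field $f$ such that $g:=\kappa d^{2n}u+\Lambda d^2$ satisfies
\begin{equation}\label{level}
\int_{\{g>c\}}(\nabla u-f)\cdot\nabla g\,dx\le0\qquad\forall c>0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the fundamental solution of $-\Delta$ and let $k:=\Gamma-\Gamma*\rho$. Then $k$ is nonnegative and integrable, it vanishes outside $B_1$, and $\Delta k$ is the difference between $\rho$ and the Dirac mass at the origin. Consequently
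\[
h^{-2}\psi_h=\zeta^2\int(u\circ T_y)\,k(y)\,dy\qquad\text{a.e.}
\]
Indeed, this holds pointwise for smooth $\varphi$, and both sides are continuous from $H^2(U)$ to $L^2(U)$. As $h\to0$ we have $u\circ T_y\to u$ in $H^1$ near $\supp d$, uniformly for $|y|\le1$: this is clear for smooth $u$, and the composition operators are uniformly bounded on $H^1$. Hence $V_h\to g$ in $H^1$, with $\kappa:=\int k\,dy$.

Let $\Theta\in C^2(\R)$ be convex and nondecreasing, with $\Theta(0)=0$ and with $\Theta',\Theta''$ bounded. By Lemma \ref{l:adm}, $\psi:=\Theta(V_h)$ belongs to $H^2_c(U)$, is supported in $\supp d$, and
\[
D^2\psi=\Theta'(V_h)D^2V_h+\Theta''(V_h)\nabla V_h\otimes\nabla V_h\ge-N_h\|\Theta'\|_\infty A .
\]
Thus \eqref{VI} applies. Since $\int D^2\varphi:D^2\psi\,dx=\int\Delta\varphi\,\Delta\psi\,dx$, it reads
\[
0\le(c_1+c_2)\int u\,\Delta\psi\,dx-\int\CC F:D^2\psi\,dx=-(c_1+c_2)\int(\nabla u-f)\cdot\nabla\Theta(V_h)\,dx,
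\]
where $f:=\dv(\CC F)/(c_1+c_2)$. Letting $h\to0$ we get $\int\Theta'(g)(\nabla u-f)\cdot\nabla g\,dx\le0$. We conclude by letting $\Theta'$ increase to the characteristic function of $(c,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:abstract}]
The first assertion follows from Lemma \ref{l:H1}. For the second one it suffices to show that $g$ is bounded, because $|D^2\varphi|\le u$ and $\kappa d^{2n}u\le g$. On $\{d>0\}$ we use the measure $\mu$ with density $d^{-2n-2}$.

\emph{Step 1: an energy inequality on the level sets.} Differentiating the identity $\kappa u=d^{-2n}(g-\Lambda d^2)$, we find
\[
\kappa(\nabla u-f)=d^{-2n}(\nabla g+R),\qquad R:=-2n\,\frac gd\,\nabla d+(2n-2)\Lambda d\,\nabla d-\kappa d^{2n}f .
\]
Since $g\ge d^2$, we have $|R|\le Cg/d$. Let $c\ge c_0:=1+2\Lambda\max d^2$. On $\{g>c\}$ we have $1\le g\le2\kappa d^{2n}u$, so that
\[
\int_{\{g>c\}}g^2\,d\mu\le C\int d^{2n-2}u^2\,dx<\infty .
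\]
Hence $d^{-n}R$ is square integrable on $\{g>c\}$, and so is $d^{-n}\nabla g=\kappa d^{\,n}(\nabla u-f)-d^{-n}R$. From \eqref{level} and the Cauchy--Schwarz inequality we obtain
\begin{equation}\label{cacc}
\int_{\{g>c\}}d^{-2n}|\nabla g|^2\,dx\le C\int_{\{g>c\}}g^2\,d\mu\qquad\forall c\ge c_0,
\end{equation}
with $C$ independent of $c$.

\emph{Step 2: a gain of integrability.} Let $v:=d^{-n}(g-c)_+$. By \eqref{cacc},
\[
\int_{\{d>0\}}\Big(|\nabla v|^2+\frac{v^2}{d^2}\Big)dx\le C\int_{\{g>c\}}g^2\,d\mu .
\]
In particular $v\in H^1_0(\{d>0\})$, being the limit in $H^1$ of $v\min\{(d/s-1)_+,1\}$ as $s\to0$. The Sobolev inequality with exponent $2+2/n$ then gives
\begin{equation}\label{sob}
\Big(\int(g-c)_+^{2+2/n}\,d\mu\Big)^{\frac n{n+1}}=\Big(\int v^{2+2/n}\,dx\Big)^{\frac n{n+1}}\le C\int_{\{g>c\}}g^2\,d\mu\qquad\forall c\ge c_0 .
\end{equation}

\emph{Step 3: iteration.} Fix $c\ge c_0$ and set $k_j:=c\,(2-2^{-j})$ and $Y_j:=\int(g-k_j)_+^2\,d\mu$ for $j\ge0$. On $\{g>k_{j+1}\}$ we have $g\le2^{j+2}(g-k_j)$, and $\mu(\{g>k_{j+1}\})\le4^{j+1}Y_j$. By the H\"older inequality and \eqref{sob},
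\[
Y_{j+1}\le C\,\mu(\{g>k_{j+1}\})^{\frac1{n+1}}\int_{\{g>k_{j+1}\}}g^2\,d\mu\le C\,16^{\,j}\,Y_j^{1+\frac1{n+1}},
\]
with $C$ independent of $c$ and $j$. This recursion forces $Y_j\to0$ if $Y_0$ is small enough, see \cite[Lemma 7.1]{giusti}. By dominated convergence $Y_0\to0$ as $c\to\infty$. Therefore $g\le2c$ a.e.\ for large $c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:open}]
Let $x_0\in\mathcal R$ be an $L^2$-Lebesgue point of $A$ at which $A(x_0)$ is positive definite. It suffices to prove that, near $x_0$, the field $A$ is continuous, positive definite and solves the equation. We take $x_0=0$ and we let $P$ be the quadratic form with Hessian $A(0)+F(0)$. As $t\to0$ we have
\[
t^{-2}\int_{B_{2t}}|D^2(\varphi-P)|^2dx\to0,\qquad\int_{B_{2t}}|D^3\varphi|^2dx\to0,
\]
the second limit being a consequence of Theorem \ref{t:abstract}. Since $n=2$, the Poincar\'e inequality provides affine functions $\ell_t$ such that $\varphi_t(x):=t^{-2}(\varphi-P-\ell_t)(tx)$ tends to zero in $H^3(B_2)$. By Fubini's theorem there are radii $s=s(t)\in(1,2)$ for which the norm of the Dirichlet data $(\varphi_t,\partial_\nu\varphi_t)$ in $H^3(\partial B_s)\times H^2(\partial B_s)$ tends to zero.

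Let $v_t\in\varphi_t+H^2_0(B_s)$ be the solution of
\[
\dv\dv(\CC D^2v_t)=t^2\,\big(\dv\dv(\CC F)\big)(t\,\cdot)\qquad\text{in }B_s .
\]
The operator is strongly elliptic with constant coefficients. Hence the $H^{7/2}(B_s)$ norm of $v_t$ is controlled by the $L^2$ norm of the right hand side and by the $H^3\times H^2$ norm of the Dirichlet data, see \cite[Chapter 2]{lm}; by scaling, the constant is uniform for $s\in(1,2)$. In the plane $H^{7/2}$ embeds into $C^2$, so that $\|v_t\|_{C^2(\overline B_s)}\to0$.

Set $\widetilde\varphi(x):=P(x)+\ell_t(x)+t^2v_t(x/t)$. For small $t$ the field $\widetilde A:=D^2\widetilde\varphi-F$ is continuous and positive definite in $B_{st}$, and $\dv\dv(\CC\widetilde A)=0$. Thus $\widetilde\varphi$ is the unique minimizer of the unconstrained energy in $\varphi+H^2_0(B_{st})$, and it satisfies the constraint. The local minimality of $\varphi$ forces $A=\widetilde A$ in $B_{st}$.
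\end{proof}

\section{Proofs of the results on the stress}\label{s:proof2}

It remains to construct caps.

\begin{proof}[Proof of Theorem \ref{t:chords}]
We may assume that $S$ does not vanish identically near $x_0$. We first choose a convex open set $U\Subset\Omega$ containing $x_0$. If the Airy functions are affine on no open segment through $x_0$, we let $U$ be a small disc. Otherwise we take a maximal open segment $J\subset\Omega$ through $x_0$ on which they are affine. As $J$ is not an unloaded chord, it has an endpoint $y\in\Omega$, and we let $U$ be a thin convex neighborhood of $[x_0,y]$.

Let $\varphi$ be an Airy function on a convex neighborhood of $\overline U$. It is convex, and we normalize it so that $\varphi\ge\varphi(x_0)=0$. The set $Z:=\{x\in\overline U:\varphi(x)=0\}$ is convex, and in the second case it contains $J\cap U$. We claim that
\[
x_0\notin\conv(Z\cap\partial U).
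\]
By assumption $x_0$ is not interior to $Z$. So, if the claim were false, by Carath\'eodory's theorem $x_0$ would be interior to a segment $J'\subset Z$ with both endpoints on $\partial U$. This is excluded in the first case. In the second case $J'$ and $J$ would be collinear, again because $x_0$ is not interior to $Z$. Then $y$ would be interior to $J'$, against the maximality of $J$.

Hence there is an affine function $\ell$ with $\ell(x_0)>0$ and $\ell<0$ on $Z\cap\partial U$. By compactness, $t\ell-\varphi<0$ on $\partial U$ for small $t>0$. For small $\varepsilon>0$, the function $w:=t\ell-\varphi+\varepsilon|x-x_0|^2$ is negative on $\partial U$, positive at $x_0$, and $D^2w=2\varepsilon I-A$. So $x_0$ is regular and Theorem \ref{t:abstract} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:safe}]
Let $A:=\cof S$ and $\overline A:=\cof\overline S\ge\varepsilon_0I$, and write $\delta(x):=\dist(x,\partial\Omega)$. By \eqref{equil}, the extension of $\overline S-S$ by zero is divergence free in $\R^2$. As $\R^2\setminus\overline\Omega$ is connected, this extension has an Airy function $\chi\in H^2(\R^2)$ such that
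\[
D^2\chi=\overline A-A\quad\text{in }\Omega,\qquad\chi=0\quad\text{in }\R^2\setminus\Omega .
\]
The function $\chi$ is continuous in $\R^2$. It is locally semiconcave, hence locally Lipschitz, in $\Omega$, because $D^2\chi\le\overline A\in L^\infty_{\loc}$.

Since $\Omega$ is Lipschitz, for $x\in\Omega$ close to $\partial\Omega$ the disc $B_{3\delta(x)}(x)$ contains a disc of comparable radius on which $\chi$ vanishes. The Poincar\'e and Sobolev inequalities give $|\chi(x)|\le C\delta(x)\|D^2\chi\|_{L^2(B_{3\delta(x)}(x))}$, so that
\begin{equation}\label{small}
\frac{\chi(x)}{\delta(x)}\to0\qquad\text{uniformly as }\delta(x)\to0 .
\end{equation}

\emph{Case 1: $\partial\Omega$ is of class $C^2$.} We show that every $x_0\in\Omega$ is regular. Let $\vartheta\in C^2(\overline\Omega)$ coincide with a positive multiple of $\delta$ near $\partial\Omega$ and satisfy $|D^2\vartheta|\le\varepsilon_0$. The function $w_0:=\chi+\vartheta$ vanishes on $\partial\Omega$, and
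\[
D^2w_0=(\overline A+D^2\vartheta)-A,\qquad\overline A+D^2\vartheta\ge0 .
\]
By \eqref{small} there are $t\in(0,\delta(x_0))$ and $\eta>0$ such that $w_0\ge4\eta$ on $\{\delta=t\}$. Let $\Phi$ be a smooth convex function with $\Phi(s)=2\eta$ for $s\le\eta$ and $\Phi(s)=s$ for $s\ge3\eta$, and define in $\Omega$
\[
w_1:=\Phi(w_0)\quad\text{where }\delta>t,\qquad w_1:=w_0\quad\text{where }\delta\le t .
\]
The two expressions agree near $\{\delta=t\}$. Therefore $w_1$ is locally Lipschitz, it belongs to $H^2_{\loc}(\Omega)$, and $D^2w_1=G_1-a_1A$ with $0\le a_1\le1$ and $0\le G_1\in L^\infty_{\loc}(\Omega)$. We choose $\gamma>0$ with $\gamma\|\chi\|_\infty<\eta$, and we set
\[
w:=w_1-\eta+\gamma\chi .
\]
Then $w(x_0)>0$, $w$ tends to $-\eta$ at $\partial\Omega$, and $D^2w=(G_1+\gamma\overline A)-(a_1+\gamma)A$ with $G_1+\gamma\overline A\ge\gamma\varepsilon_0I$. For small $s>0$ and $U:=\{x\in\Omega:\delta(x)>s\}$, the pair $(U,w)$ is a cap. Thus $\mathcal R=\Omega$, and the three assertions follow from Theorem \ref{t:abstract} and Proposition \ref{p:open}.

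\emph{Case 2: $b=0$.} Suppose that $J$ is an unloaded chord, and let $\varphi$ be an Airy function of $S$. The function $\chi+\varphi-\varepsilon_0|x|^2/2$ is locally convex and $\varphi$ is affine on $J$. So $\chi$ is strictly convex on $J$ and vanishes at its endpoints. Near an endpoint $x_1$ this gives $\chi(x)\le-c|x-x_1|\le-c\,\delta(x)$ for $x\in J$ and some $c>0$, contradicting \eqref{small}. Hence there is no unloaded chord, and (i) and (ii) follow from Theorem \ref{t:chords}. The proof of that theorem shows that $S$ vanishes near each point of $\Omega\setminus\mathcal R$, so (iii) follows from Proposition \ref{p:open}.
\end{proof}

\section{Conclusions}\label{s:concl}

Under the assumptions of Theorem \ref{t:safe}, the stress of a plane no-tension body has square integrable first derivatives in the interior, and for an isotropic material it is locally bounded. In particular, although the displacement may jump, an interior crack tip carries no stress singularity of the kind found in linear elasticity. Without body forces, roughness can enter the body only along unloaded chords.

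Some questions are not settled here. We have not proved that the stress is continuous outside the elastic zone $E$, nor that it is locally bounded for anisotropic materials. In the presence of body forces, our construction of caps requires a simply connected domain of class $C^2$. Finally, Theorem \ref{t:abstract} holds in every dimension, but only in the plane is an equilibrated stress described by the Hessian of a scalar function. The regularity of the stress in three-dimensional no-tension bodies remains open.

\begin{thebibliography}{99}\small

\bibitem{anzellotti} G. Anzellotti, A class of convex non-coercive functionals and masonry-like materials, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 2 (1985), 261--307.

\bibitem{bm} J.-F. Babadjian, M.G. Mora, Stress regularity in quasi-static perfect plasticity with a pressure dependent yield criterion, \emph{J. Differential Equations} 264 (2018), 5109--5151.

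\bibitem{bf} A. Bensoussan, J. Frehse, Asymptotic behaviour of Norton--Hoff's law in plasticity theory and $H^1$ regularity, in \emph{Boundary Value Problems for Partial Differential Equations and Applications}, Masson, Paris, 1993, 3--25.

\bibitem{bs} H. Brezis, G. Stampacchia, Sur la r\'egularit\'e de la solution d'in\'equations elliptiques, \emph{Bull. Soc. Math. France} 96 (1968), 153--180.

\bibitem{burenkov} V.I. Burenkov, \emph{Sobolev Spaces on Domains}, Teubner, Stuttgart, 1998.

\bibitem{clr} G. Carlier, T. Lachand-Robert, Regularity of solutions for some variational problems subject to a convexity constraint, \emph{Comm. Pure Appl. Math.} 54 (2001), 583--594.

\bibitem{davidovitch} B. Davidovitch, R.D. Schroll, D. Vella, M. Adda-Bedia, E. Cerda, Prototypical model for tensional wrinkling in thin sheets, \emph{Proc. Natl. Acad. Sci. USA} 108 (2011), 18227--18232.

\bibitem{delpiero} G. Del Piero, Constitutive equation and compatibility of the external loads for linear elastic masonry-like materials, \emph{Meccanica} 24 (1989), 150--162.

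\bibitem{frehse} J. Frehse, On the regularity of the solution of the biharmonic variational inequality, \emph{Manuscripta Math.} 9 (1973), 91--103.

\bibitem{fs} M. Fuchs, G. Seregin, \emph{Variational Methods for Problems from Plasticity Theory and for Generalized Newtonian Fluids}, Lecture Notes in Math. 1749, Springer, Berlin, 2000.

\bibitem{gg} M. Giaquinta, E. Giusti, Researches on the equilibrium of masonry structures, \emph{Arch. Rational Mech. Anal.} 88 (1985), 359--392.

\bibitem{giusti} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, River Edge, 2003.

\bibitem{gutierrez} C.E. Guti\'errez, \emph{The Monge--Amp\`ere Equation}, Birkh\"auser, Boston, 2001.

\bibitem{heyman} J. Heyman, The stone skeleton, \emph{Internat. J. Solids Structures} 2 (1966), 249--279.

\bibitem{lm} J.-L. Lions, E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol. I, Springer, Berlin, 1972.

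\bibitem{mrz} R.J. McCann, C. Rankin, K.S. Zhang, $C^{1,1}$ regularity for principal-agent problems, \emph{Adv. Math.} (2025).

\bibitem{steigmann} D.J. Steigmann, Tension-field theory, \emph{Proc. Roy. Soc. London Ser. A} 429 (1990), 141--173.

\end{thebibliography}
\end{document}
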